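# Minimal subtraction as a truncated period

Claude

*Autonomous unpublished manuscript*

**Abstract.** Marcolli attached flat equisingular connections to Mellin transforms of Gelfand–Leray periods on low-dimensional slices of graph hypersurfaces. We prove equisingularity for slices of every dimension, with no hypothesis on the singularities. We also compute the Connes–Marcolli class of the connection: it is the finite part of a period of an explicitly truncated Milnor fibre. The same truncation computes minimally subtracted amplitudes. At every loop order, and with arbitrary power divergences, such an amplitude is the finite part of one integral of the unmodified Feynman integrand in integer dimension.

## 1. Results

Let $\Gamma$ be a bridgeless graph with $n$ edges and $\ell\ge1$ loops, and let $\Psi_\Gamma,P_\Gamma$ be its two graph polynomials. Fix a positive integer $D$, Euclidean external momenta, and masses $m_e>0$. Put $V_\Gamma=P_\Gamma/\Psi_\Gamma+\sum m_e^2t_e$. The Feynman integral in dimension $D-2z$ is the meromorphic continuation of
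$$U_\Gamma(z)=\int_{t\ge0}\Psi_\Gamma^{\,z-D/2}e^{-V_\Gamma}\,dt .$$
Let $Z_\Gamma(z)$ be its counterterm, and $R_\Gamma$ its renormalized value at $z=0$, in minimal subtraction (MS).

A *core* $\gamma\subseteq\Gamma$ is a nonempty union of cycles. It has $\ell_\gamma$ loops, and $\Psi_\gamma$ is the product of the Kirchhoff polynomials of its components. Choose a strictly concave sequence $0=w_0<w_1<\dots<w_\ell$, put $v_j=w_j-jw_\ell/\ell$, and define
$$\Omega_\epsilon=\{t\ge0:\ \Psi_\gamma\ge\epsilon^{w_{\ell_\gamma}}\text{ for all cores }\gamma\},$$
$$F_\epsilon=\{t\ge0:\ \Psi_\Gamma=1,\ \ \Psi_\gamma\ge\epsilon^{v_{\ell_\gamma}}\text{ for all cores }\gamma\}.$$
Thus $F_\epsilon$ is a compact piece of the Milnor fibre $\{\Psi_\Gamma=1\}$. We write $\operatorname{FP}$ for the coefficient of $\epsilon^0(\log\epsilon)^0$ in an asymptotic expansion as $\epsilon\to0^+$. The existence of the expansions is part of each assertion.

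"Generic $w$" means outside a locally finite union of rational hyperplanes. The choice $w_j=1-e^{-j}$ is always generic, and for given data generic integer weights also exist.

**Theorem A.**

1. For generic $w$,
$$R_\Gamma=\operatorname{FP}\int_{\Omega_\epsilon}\Psi_\Gamma^{-D/2}e^{-V_\Gamma}\,dt .$$
2. If $\nu=D\ell/2-n$ is a nonnegative integer, then for generic $w$,
$$\operatorname{Res}_{z=0}Z_\Gamma=-\operatorname{FP}\int_{F_\epsilon}\frac{(-V_\Gamma)^\nu}{\nu!}\,\frac{dt}{d\Psi_\Gamma}.$$
3. Suppose $\nu=0$ and every core satisfies $|\gamma|\ge D\ell_\gamma/2$. Take $v_j=j(\ell-j)$ and let $\operatorname{vol}$ be the Gelfand–Leray measure $dt/d\Psi_\Gamma$. Then
$$\operatorname{Res}_{z=0}Z_\Gamma=\lim_{\epsilon\to0}\ \sum_{i=1}^{\ell}(-1)^i\binom{\ell}{i}\operatorname{vol}(F_{\epsilon^i}).$$

For integer $v_j$, the integral in part 2 is a relative period of an algebraic family of divisors in the Milnor fibre. It therefore solves a regular singular Picard–Fuchs equation in $\epsilon$ [De]. The next theorem shows that the constant terms of such periods are exactly the invariants of the irregular singular connection.

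We recall the setting of [CK, CM]. Let $\phi$ be a character of a connected graded commutative Hopf algebra, with values in meromorphic germs at $z=0$, and let $Y$ be the grading. There is a unique Birkhoff decomposition $\phi_-*\phi=\phi_+$, where $\phi_+$ is holomorphic and $\phi_-$ takes values in $z^{-1}\mathbb C[z^{-1}]$ in positive degree.

The flat connection $(u^Y\phi)^{-1}d(u^Y\phi)$ is *equisingular* if the negative part of $u(z)^Y\phi$ depends only on $u(0)$, for every holomorphic unit $u$. Its equivalence class is then given by the $z$-independent infinitesimal character $\beta$ satisfying
$$zY\phi_-=-\beta*\phi_- .\tag{1}$$
This is [CM, Theorem 4.3], up to a sign convention. Equation (1) determines all higher poles from $\beta$.

**Theorem B.** Let $\Pi\subseteq\mathbb R^n$ be a linear subspace of any dimension that meets $\mathbb R^n_{>0}$. Let $\kappa$ be a Schwartz function, for instance a smooth cutoff times a power of $P_\Gamma$. The Mellin transform
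$$\int_{\Pi\cap\mathbb R^n_{\ge0}}\Psi_\Gamma^{\,z-D/2}\kappa\,dt_\Pi$$
is a value $\phi(x)$ of the character constructed in §2. The connection of $\phi$ is equisingular, and for generic $w$ its class satisfies
$$\beta(x)=\ell\cdot\operatorname{FP}\int_{F_\epsilon\cap\Pi}\kappa_\nu\,\frac{dt_\Pi}{d\Psi_\Gamma}.$$
Here $\kappa_\nu$ is the Taylor component of $\kappa$ at $0$ of degree $\nu=D\ell/2-\dim\Pi$. It is zero unless $\nu$ is a nonnegative integer.

Both theorems follow from Theorem C in §2, which treats cones of positive semidefinite forms that need not come from graphs.

### Previous results and what is new

* Marcolli [M, Theorem 5.3] treats slices of dimension at most the codimension of the singular locus, near isolated singularities, and does not determine the class of the connection. Theorem B removes both restrictions and determines the class. It uses a different coproduct, and §7 shows that a change is necessary.
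* For unsliced graphs, locality of MS counterterms, and hence equisingularity, is classical [Sp, BM, C, CK, CM]. We claim no novelty for that fact.
* Laurent coefficients of suitably normalized Feynman integrals are periods [BB, BW]. The proofs use resolution of singularities and expansion in $z$.
* Bloch and Kreimer [BK] obtain renormalization from limiting periods by moving the chain of integration. They work with momentum subtractions and logarithmic divergences. Their introduction excludes MS, and notes that for MS and worse-than-logarithmic divergences their procedure would require modifying the integrand. Brown and Kreimer [BrK] give subtracted parametric integrals in kinematic schemes. Dupont, Panzer and Pym [DPP] give a general theory of logarithmically divergent integrals, depending on a choice of tangential data.
* Salvatori [Sa] recently expressed the Laurent series of an at most logarithmically divergent Euler integral as a sum, over cones, of regularized integrals of $z$-expanded integrands. A direct treatment of power divergences is left open there.

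To my knowledge, Theorem A is the first formula giving the MS amplitude and residue of every graph by a change of the integration domain alone. It involves no subtraction terms and no expansion in $z$, and it allows nested, overlapping and power divergences. We treat only ultraviolet divergences, whereas [Sa] also covers infrared ones.

The truncation is modelled on the canonical polygons of Stuhler and Grayson [St, G] and on Arthur's use of constant terms of truncated integrals [A]. We also use Hepp's ordering of parameters [H], and we differentiate in the cutoff in the spirit of [P]. For related geometry of cones of quadratic forms, see [Br].

## 2. The general theorem

### Pencils

If a quadratic form $Q$ is positive definite on a subspace $K$, its Schur complement is
$$(Q/K)(v+K)=\min_{k\in K}Q(v+k).$$
This operation is transitive and commutes with restriction to subspaces containing $K$. Determinants on rational subspaces are taken in lattice bases, so
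$$\det\nolimits_{K'}Q=\det\nolimits_KQ\cdot\det\nolimits_{K'/K}(Q/K)\qquad(K\subseteq K').\tag{2}$$

A *pencil* of rank $\ell$ consists of:

* a real vector space $H$ of dimension $\ell$, with a lattice;
* a Euclidean space $X$, possibly zero;
* finitely many positive semidefinite forms $\tilde Q_e$, $e\in E$, on $H\oplus X$.

We require the restrictions $Q_e=\tilde Q_e|_H$ to be nonzero, to have rational kernels, and to have positive definite sum. Put
$$\tilde Q(t)=\sum t_e\tilde Q_e,\qquad Q(t)=\tilde Q(t)|_H,\qquad\Psi=\det Q(t),\qquad W=\operatorname{tr}(\tilde Q(t)/H)\ge0 .$$

Let $\mathcal K$ be the finite set of intersections of the spaces $\ker Q_e$, including $0$ and $H$. For $0\ne K\in\mathcal K$ let $E_K=\{e:Q_e|_K\ne0\}$.

The forms $Q_e|_K$ with $e\in E_K$ make up the *subpencil*, for which $X=0$. The remaining $\tilde Q_e$ descend to $H/K\oplus X$ and make up the *quotient pencil*. The sets $\mathcal K$ of these two pencils correspond to the members of $\mathcal K$ contained in $K$ and containing $K$, respectively.

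We mark the two pencils by one and two primes, and write $t=(t',t'')$. Then
$$Q(t)|_K=Q'(t'),\qquad\tilde Q(t)/K=\tilde Q''(t'')+\tilde S(t'),\qquad\tilde S(t')=\tilde Q(t',0)/K.\tag{3}$$
The entries of $\tilde S$ are homogeneous elements of degree one in $\mathbb R[t',1/\Psi']$. Let $S=\tilde S|_{H/K}$.

### The Hopf algebra

An *integrand* is an operator taking smooth functions $f$ of a positive definite form on $H$ to densities on $\mathbb R^E_{>0}$, of the form
$$x(f)=\sum_\mu h_\mu(t)\,(\partial^\mu f)(Q(t))\,dt,\qquad h_\mu=\kappa_\mu\Psi^\alpha e^{-W}.$$
The sum is finite, $\alpha\in-D/2+\mathbb Z$, and the $\kappa_\mu$ are Schwartz functions on the closed orthant. The derivatives play the role of momentum numerators. In rank zero an integrand is a scalar.

A *homogeneous integrand of degree $d$* is given by the same formula with $X=0$, where now the $\kappa_\mu$ are homogeneous polynomials with
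$$\deg\kappa_\mu+\ell\alpha+|E|-|\mu|=d.$$

Fix $0\neq K\in\mathcal K$ and apply $x$ to $f'(Q|_K)f''(Q/K)$. For a small symmetric form $A$,
$$(Q(t)+A)/K=Q''(t'')+(Q(t',0)+A)/K.\tag{4}$$
By the chain rule, the result is a finite sum of terms $y(f')\,G(t,1)\,dt''$. Here $y$ is a homogeneous integrand of the subpencil, and
$$G(t,\lambda)=\kappa(\lambda t',t'')\,\det(Q''+\lambda S)^\alpha\,e^{-W(\lambda t',t'')}\,(\partial^\mu f'')(Q''+\lambda S).\tag{5}$$

By (3), $G$ is smooth at $\lambda=0$. Its $N$th Taylor coefficient is a finite sum of products of a degree $N$ element of $\mathbb C[t',1/\Psi']$ with an integrand of the quotient. Replace $G(t,1)$ by the formal sum of its Taylor coefficients and collect the terms whose first factor has degree $d$. This defines a finite tensor
$$\Delta_{K,d}\,x=\sum x'\otimes x''.$$

Intrinsically, apply $x$ to $f'(\lambda^{-1}Q|_K)f''(Q/K)$ and pull back by $t\mapsto(\lambda t',t'')$. Then $\sum x'(f')\,x''(f'')$ is the coefficient of $\lambda^d$ as $\lambda\to0$. The same definition applies to homogeneous integrands. We write $x_0=\Delta_{H,0}x$ for the degree zero part of $x$.

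Fix a compactly supported smooth function $\chi_1$ equal to $1$ near $0$, and put $\chi=\prod_e\chi_1(t_e)$. Take any set of pencils closed under subpencils and quotients. Let $\mathcal H$ be the symmetric algebra on the direct sum of their spaces of integrands of positive rank, graded by rank. Set
$$\Delta x=x\otimes1+1\otimes x+\sum_{K\ne0,H}(\chi\otimes1)\Delta_{K,0}\,x .$$

**Lemma 1.** For $0\ne K_1\subsetneq K_2\subseteq H$ in $\mathcal K$,
$$(\Delta_{K_1,0}\otimes1)\Delta_{K_2,0}=(1\otimes\Delta_{K_2/K_1,0})\Delta_{K_1,0}.\tag{6}$$
Consequently $\mathcal H$ is a connected graded Hopf algebra.

*Proof.* Split $t=(t^1,t^2,t^3)$ according to $E_{K_1}\subset E_{K_2}\subseteq E$. Apply $x$ to
$$f_1\big((\lambda_1\lambda_2)^{-1}Q|_{K_1}\big)\,f_2\big(\lambda_2^{-1}(Q|_{K_2})/K_1\big)\,f_3(Q/K_2),$$
and pull back by $t\mapsto(\lambda_1\lambda_2t^1,\lambda_2t^2,t^3)$.

Fix $t$. By (3) and transitivity, $W$ and the three arguments are smooth for $\lambda_1,\lambda_2\ge0$, and the arguments stay positive definite. By (2), each of $\det_{K_1},\det_{K_2},\det_H$ becomes a monomial in $\lambda_1,\lambda_2$ times a positive smooth function. These are the only denominators that occur.

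The result is therefore a finite sum of monomials times smooth functions. Its coefficient of $\lambda_1^0\lambda_2^0$ can be extracted in either order, and the two orders give the two sides of (6).

Since $\chi_1=1$ near $0$, we have $\Delta_{K,d}(\chi y)=(1\otimes\chi)\Delta_{K,d}\,y$. Together with (6), this gives coassociativity. A connected graded bialgebra has an antipode. ∎

Define a character by $\phi(x)(z)=\int x(\det^z)$. The integral converges for large $\operatorname{Re}z$.

### Truncation

For $s\in\mathbb R^\ell$ put
$$p_j=s_1+\dots+s_j,\qquad p_0=0,\qquad s_{\ell+1}=0,\qquad g=\min_{1\le j\le\ell}(s_{j+1}-s_j).$$
The derivatives $\partial_{p_j}$ refer to the coordinates $p_1,\dots,p_\ell$. Define
$$L_K(Q)=\log\det\nolimits_KQ-p_{\dim K},\qquad\mathcal T_s=\{Q>0:L_K(Q)\ge0\text{ for all }K\in\mathcal K\}.$$
Let $f_{s,z}=\det^z\cdot1_{\mathcal T_s}$. For an integrand $x$ and a homogeneous integrand $y$, put
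$$I(x;s,z)=\sum_\mu\partial_A^\mu\Big|_{A=0}\int h_\mu(t)f_{s,z}(Q(t)+A)\,dt,\qquad B(y;s)=-\partial_{p_\ell}I(\chi y;s,0).$$
In rank zero, $I(x)=x$. Lemma 3 will show that these functions are defined and smooth for large $g$, and that $I$ is entire in $z$.

For integrands without derivatives, $I$ is an ordinary integral over $\{Q(t)\in\mathcal T_s\}$. In that case $B$ is the Gelfand–Leray integral, with respect to $\log\Psi$, over the facet $L_H=0$.

Let $\mathfrak c$ be the open cone $\{g>0\}$. We say that $F$ has the *expansion* $\sum_be^{b\cdot s}F_b(s)$, with $b\in\mathbb C^\ell$ and $F_b$ polynomial, if the following holds for every $N$ and every closed convex cone $\mathfrak c'\subset\mathfrak c\cup\{0\}$:

* Only finitely many exponents fail to satisfy $\operatorname{Re}b\cdot s<-N|s|$ on $\mathfrak c'\setminus\{0\}$.
* Subtracting their terms from $F$ leaves $O(e^{-N|s|})$ at infinity in $\mathfrak c'$, with all derivatives.

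**Theorem C.** For every integrand $x$ of rank $\ell$, the functions $I(x;s,0)$ and $B(x_0;s)$ have expansions with rational exponents. Let $I_0(x;s)$ and $B_0(x_0;s)$ be their polynomials of exponent zero. Then $\phi$ continues meromorphically to $z=0$, its connection is equisingular, and
$$\beta(x)=\ell\,B_0(x_0;0),\qquad\phi_+(x)(0)=I_0(x;0).$$

## 3. Geometry of the truncation

Fix Euclidean norms. The constants in $\lesssim$ and $\asymp$ do not depend on $s$, $t$ or $A$. Below, $\delta$ is chosen small and then $g$ is taken large, simultaneously for the finitely many subquotients of a given pencil. If $\dim K=j$, we write $s'=(s_1,\dots,s_j)$ and $s''=(s_{j+1},\dots,s_\ell)$.

**Lemma 2.** Fix $c\ge0$ and a finite set $\mathcal K^+\supseteq\mathcal K$ of rational subspaces. Let $Q=Q(t)+A>0$, with $t\ge0$ and $\|A\|\le\delta e^{s_1}$.

(a) Suppose $L_K(Q)\ge-c$ for all $K\in\mathcal K$. Then $Q\asymp Q(t)\gtrsim e^{s_1}$, and the Euclidean determinant of $Q$ on any $j$-dimensional subspace is $\gtrsim e^{p_j}$.

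(b) Let $K\in\mathcal K$ have dimension $j\geq1$. Suppose $|L_K(Q)|\le c$, and $L_{K'}(Q)\ge-c$ for all $K'\in\mathcal K$ comparable with $K$ under inclusion. Then
$$|t'|\lesssim e^{s_j},\qquad Q''(t'')\gtrsim e^{s_{j+1}},$$
and $L_{K'}(Q)\ge g-O(1)$ for every $K'\in\mathcal K^+$ incomparable with $K$.

(c) If $Q(t)\in\mathcal T_s$, then $L_{K'}(Q(t))>0$ for all $K'\in\mathcal K^+\setminus\mathcal K$.

*Proof.* (a) First let $A=0$. Order the parameters so that $t_1\ge t_2\ge\cdots$, and put $K^i=\bigcap_{e\le i}\ker Q_e$. Then
$$Q(t)\asymp\sum_it_i(Q_1+\dots+Q_i)\asymp\sum_it_i\operatorname{dist}(\,\cdot\,,K^i)^2 .$$
So $Q(t)$ is comparable with the form having eigenvalue $t_i$ on $K^{i-1}\ominus K^i$. Let $r_1\le\dots\le r_\ell=\max t_e$ be the eigenvalues of that form.

If $r_j<r_{j+1}$ or $j=\ell$, the first $j$ eigenvectors span a member of $\mathcal K$. At these indices the hypothesis gives
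$$\log(r_1\cdots r_j)\ge p_j-O(1).\tag{7}$$
This also holds at $j=0$. Between these indices the left side is affine in $j$, while $p_j$ is convex. Hence (7) holds for all $j$, and the min–max principle gives (a).

For general $A$, we have $Q\le Q(t+C\delta e^{s_1}\mathbf1)$, where $\mathbf1=(1,\dots,1)$. The case just proved gives
$$Q(t)+C\delta e^{s_1}Q(\mathbf1)\gtrsim e^{s_1}.$$
For small $\delta$ it follows that $Q(t)\gtrsim e^{s_1}$ and that all three forms are comparable. This proves (a).

(b) Apply (a) to the subpencil. Its eigenvalues satisfy $r_1\cdots r_{j-1}\gtrsim e^{p_{j-1}}$ and $r_1\cdots r_j\lesssim e^{p_j}$. Therefore $|t'|\asymp r_j\lesssim e^{s_j}$.

For $k\in K$ and $u\perp K$,
$$Q(t',0)(k+u)\ge\tfrac12Q'(t')(k)-Ce^{s_j}|u|^2 .$$
Since $Q'(t')\gtrsim e^{s_1}$, the form $(Q(t',0)+A)/K$ is bounded below by $-O(e^{s_j})$. It is plainly bounded above by $O(e^{s_j})$. Its norm is therefore at most $\delta e^{s_{j+1}}$ for large $g$.

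By (2) and (4), part (a) now applies to $Q/K$, with slopes $s''$ and constant $2c$. This gives $Q''(t'')\gtrsim e^{s_{j+1}}$.

Let $K'$ be incomparable with $K$. Put $m=\dim K'$ and $i=\dim(K\cap K')$, so $i<j$ and $i<m$. The form $(Q|_{K'})/(K\cap K')$ dominates the pullback of $Q/K$. Applying (a) to $Q|_K$ and to $Q/K$ gives
$$\det\nolimits_{K'}Q\gtrsim e^{p_i}\,e^{p_{j+m-i}-p_j}.$$
Hence
$$L_{K'}(Q)\ge\sum_{k=1}^{m-i}(s_{j+k}-s_{i+k})-O(1)\ge g-O(1).$$

(c) Suppose $L_{K'}(Q(t))\le0$, where $0<j=\dim K'<\ell$. Then $r_1\cdots r_j\lesssim e^{p_j}$. By (7), $r_j\lesssim e^{s_j}$ and $r_{j+1}\gtrsim e^{s_{j+1}}$, so $r_j<r_{j+1}$. The first $j$ eigenvectors thus span some $K\in\mathcal K$ with $L_K=O(1)$. Part (b), with a suitable fixed $c$, forces $K'=K$, a contradiction. ∎

By (b), the facet $L_H=0$ lies where $\chi=1$. Rescaling $t$ and $A$ shows that for $y$ of degree $d$,
$$B(y;s+\tau\mathbf1)=e^{d\tau}B(y;s).\tag{8}$$

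### Derivative estimates

Call a smooth family $M$ of positive semidefinite forms *tame*, with respect to given derivations, if every iterated derivative satisfies $-C_\mu M\le\partial^\mu M\le C_\mu M$. We use the following fact.

**(T)** If $M$ is tame and $M|_K>0$, then $M/K$ is tame, and all derivatives of positive order of $\log\det_KM$ are bounded.

To see this when $M>0$, make a constant change of basis that preserves $K$ and turns $M$ into the identity at the point considered. All derivatives of $M$ are then bounded at that point, and both operations are smooth near the identity. In general, add a small multiple of the identity and pass to the limit.

Scale factors such as $e^{s_1}$ in front of derivatives are always frozen at the point where an estimate is made. Under the hypothesis of Lemma 2(a), the family $Q(t)+A$ is tame for $t_e\partial_{t_e}$ and $e^{s_1}\partial_A$.

**Lemma 3.** Let $h$ be smooth in $t$ and in parameters, and rapidly decreasing in $t$ with all derivatives, near the domain of integration below. For large $g$ and $\|A\|<\delta e^{s_1}$, the function
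$$J=\int_{Q(t)+A\in\mathcal T_s}h\,dt$$
is smooth. Its derivatives of order $m$ with respect to $\partial_s$, $e^{s_1}\partial_A$ and any further parameters are bounded by
$$C_m\int_{Q(t)+A\in\mathcal T_s}|h|_m\,dt .$$
Here $|h|_m$ is the sum of the absolute values of the derivatives of $h$ of order at most $m$, with respect to those derivations and the $t_e\partial_{t_e}$.

*Proof.* Work where all $L_K\ge-1$, and call $K\ne0$ *active* if $L_K\le1$. By Lemma 2(b), the active subspaces form a chain. Put $\xi_K=\sum_{e\in E_K}t_e\partial_{t_e}$. For active $K,K'$ we claim
$$\xi_KL_{K'}=\min(\dim K,\dim K')+O(\delta+e^{-g}).\tag{9}$$

The left side is $\operatorname{tr}\big((Q|_{K'})^{-1}Q(t',0)|_{K'}\big)$, and setting $A=0$ changes it by $O(\delta)$. Now let $A=0$. If $K'\subseteq K$, the trace is $\dim K'$. If $K'\supset K$, use (2) and (3), together with the bounds $S\lesssim e^{s_j}$ and $Q''\gtrsim e^{s_{j+1}}$ from Lemma 2(b). This proves (9).

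For distinct positive integers $j_a$, the matrix $(\min(j_a,j_b))$ is invertible. So the matrix in (9), for any set of active subspaces, has a bounded inverse. By (T), all derivatives of the inverse are bounded too.

Let $\partial$ be one of the parameter derivations. For a set $\mathcal A$ of active subspaces, let $\zeta_{\mathcal A}$ be the combination of the $\xi_K$, $K\in\mathcal A$, satisfying $(\partial+\zeta_{\mathcal A})L_K=0$ for all $K\in\mathcal A$. Fix a smooth function $\eta:\mathbb R\to[0,1]$ equal to $1$ on $(-\infty,\frac12]$ and to $0$ on $[1,\infty)$. With $K$ ranging over $\mathcal K\setminus\{0\}$, put
$$\zeta=\sum_{\mathcal A}\ \prod_{K\in\mathcal A}\eta(L_K)\prod_{K\notin\mathcal A}\big(1-\eta(L_K)\big)\ \zeta_{\mathcal A}.$$

The coefficients of $\zeta$ in the basis $t_e\partial_{t_e}$ are bounded, with all derivatives. The field $\partial+\zeta$ is tangent to every hypersurface $L_K=0$ and to the coordinate hyperplanes. Its flow therefore transports the domains of integration, and
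$$\partial J=\int_{Q(t)+A\in\mathcal T_s}\big(\partial h+\operatorname{div}(h\zeta)\big)\,dt .$$
Iterating this formula proves the lemma. ∎

## 4. Derivatives of the cutoff give the coproduct

**Proposition 4.** For $1\le j\le\ell$ and every $N$,
$$-\partial_{p_j}I(x;s,z)=e^{zp_j}\sum_{\substack{K\in\mathcal K\\ \dim K=j}}\ \sum_{d<N}\ \sum_{\Delta_{K,d}x}B(x';s')\,I(x'';s'',z)+O(e^{C|s|-Ng}).\tag{10}$$
The constant $C$ does not depend on $N$. The estimate is locally uniform in $z$ and holds with all derivatives in $s$.

*Proof.* **Step 1: the facets factor.** Before differentiating in $A$, the left side is a sum of integrals over the facets $L_K=0$ with $\dim K=j$.

On such a facet, Lemma 2(b) shows that the inequalities for subspaces incomparable with $K$ are redundant. By (2), the remaining inequalities say exactly that $Q|_K\in\mathcal T_{s'}$ and $Q/K\in\mathcal T_{s''}$. By (4), the facet integral of a coefficient $h$ is therefore
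$$e^{zp_j}\int_{\substack{Q'(t')+A|_K\in\mathcal T_{s'}\\ L_K=0}}\frac{dt'}{dL_K}\int h(t)\,f_{s'',z}\big(Q''(t'')+(Q(t',0)+A)/K\big)\,dt''.$$

By Lemma 3, each of the two integrations depends smoothly on its own translation parameter. Hence the chain rule that led to (5) applies to the derivatives in $A$. The contribution of $K$ is $e^{zp_j}$ times a finite sum of terms
$$B\big(\Theta(\cdot,1)\,y;\,s'\big),\qquad\Theta(t',\lambda)=\int G(t,\lambda)\,dt''.$$
In $G$ we take $f''=f_{s'',z}$, and $\partial^\mu$ acts on the translation parameter outside the integral. The functional $B$ is applied to $\Theta y$ by its defining formula.

**Step 2: each derivative in $\lambda$ gains $e^{-g}$.** Let $0\le\lambda\le1$, and let $t'$ lie in the part of the subpencil's domain where $L_K\le1$. Then $|t'|\lesssim e^{s_j}$.

By (T), $\tilde S$ and all its derivatives by the $t_e\partial_{t_e}$ are $O(e^{s_j})$. In particular $\|\lambda S\|<\delta e^{s_{j+1}}$. Lemma 2(a) then gives $Q''\gtrsim e^{s_{j+1}}$ on the domain of the inner integral. Consider the form
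$$M=\tilde Q''(t'')+\lambda\tilde S(t')+\Big(1+\sum t''_e\Big)|\cdot|_X^2 .$$
For $k\in H/K$ and $u\in X$ we have $Q''(k)+|u|^2\lesssim M(k+u)$. Since $s_{j+1}\le0$, this gives $M\gtrsim e^{s_{j+1}}$. So $M$ is tame for the derivations $t_e\partial_{t_e}$ and $e^g\partial_\lambda$.

With respect to these derivations we have the following bounds.

* By (T), the derivatives of $\log\det(Q''+\lambda S)$ are bounded, and those of $W(\lambda t',t'')$ are $O(1+|t''|)$.
* The derivatives of $\kappa(\lambda t',t'')$ decrease rapidly in $t''$, uniformly, because $e^g|t'|\lesssim1$.
* The rescaled translation parameter $e^{-s_{j+1}}\lambda S$ has bounded derivatives.

Lemma 3 for the quotient pencil now gives
$$\partial_\lambda^N\Theta=O(e^{C|s|-Ng}),$$
with all derivatives in $s$ and in the $\log t'_e$. The factor $e^{C|s|}$ comes only from the fixed powers of determinants and from $\partial^\mu$. Thus $C$ is independent of $N$. When $K=H$ there is no inner integral, and the same bounds apply directly to $G$.

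**Step 3: Taylor's formula.** Expand $\Theta(t',1)$ at $\lambda=0$. By the definition of $\Delta_{K,d}$, the Taylor polynomial produces the sum in (10). Multiply the remainder by $\eta(L_K)$, which does not change its facet integral, and apply Lemma 3 to the subpencil. The fixed integrand $y$ costs another factor $e^{C|s|}$, again independently of $N$. ∎

## 5. Proof of Theorem C

We need two elementary facts about expansions.

**(U)** Let $F$ have an expansion and let $\sigma\in\mathfrak c$. Suppose $F(T\sigma+\rho)=o(e^{\theta T})$ as $T\to\infty$, for every fixed $\rho$. Then every exponent of $F$ satisfies $\operatorname{Re}b\cdot\sigma<\theta$. In particular, expansions are unique.

Indeed, the terms with $\operatorname{Re}b\cdot\sigma\ge\theta$ form a finite sum obeying the same estimate. The span of the translates of that sum contains $e^{b\cdot s}$ for each of its exponents. So the sum is empty.

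**(I)** If all first derivatives of $F$ have expansions, then so does $F$. The only possible new exponent is $0$.

Indeed, by uniqueness the component of $dF$ with exponent $b$ is closed, so it has a primitive $e^{b\cdot s}F_b$. If $b_i\ne0$, this primitive is found by inverting $b_i+\partial_{s_i}$ on polynomials. After subtracting finitely many primitives, the gradient is $O(e^{-N|s|})$ on $\mathfrak c'$. The difference therefore tends to a constant at that rate, and this constant is independent of $N$ and $\mathfrak c'$.

Put $\Lambda=\frac1{2\,\ell!}\mathbb Z$. We prove Steps 1–3 together by induction on the rank.

**Step 1: $B(y;s)$ has an expansion with exponents $a\in\Lambda^\ell$ satisfying $\sum a_i=\deg y$.**

Apply $\partial_{p_\ell}$ to (10), with $x=\chi y$ and $z=0$. For $j<\ell$ this gives
$$\partial_{p_j}B(y;s)\sim-\sum_{\dim K=j}\ \sum_d\ \sum_{\Delta_{K,d}y}B(y';s')B(y'';s'').\tag{11}$$
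On a closed subcone, $g\asymp|s|\asymp|s'|\asymp|s''|$, and $s',s''$ stay in closed subcones. By induction, each product has an expansion. By the remainder estimate and (U), only finitely many $d$ contribute at any given order. So the left side of (11) has an expansion.

By (8), the function $e^{-p_\ell\deg y/\ell}B(y;s)$ is killed by $\sum_jj\,\partial_{p_j}$. Its derivative in $p_\ell$ therefore has an expansion as well. Now apply (I), noting that $\deg y/\ell\in\Lambda$. The condition on $\sum a_i$ follows from (8).

In particular, the exponent zero polynomial $B_0(y;s)$ vanishes unless $\deg y=0$. It is invariant under $s\mapsto s+\tau\mathbf1$. By (11) and induction, its degree is at most $\ell-1$.

**Step 2: for $z\notin\Lambda$, locally uniformly in $z$,**
$$I(x;s,z)\sim\phi(x)(z)+\sum_{a\in\Lambda^\ell}\sum_{k=1}^{\ell}e^{a\cdot s+zp_k}P_{a,k}(s,z).\tag{12}$$
Here the $P_{a,k}$ are polynomials in $s$, whose coefficients are holomorphic off $\Lambda$ and meromorphic at $0$.

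By (10), Step 1 and induction, each $\partial_{p_j}I$ has an expansion whose exponents have the form $a\cdot s+zp_k$ with $k\ge j$. For $z\notin\Lambda$ these exponents are nonzero and distinct. Apply (I). The primitives involve only division by powers of $a_1+z$.

This proves (12) with some constant term $c(z)$ in place of $\phi(x)(z)$. As a locally uniform limit, $c$ is holomorphic off $\Lambda$. To identify it, let $\operatorname{Re}z$ be large and put
$$\psi(t)=\prod_{K\ne0}\big(1-\eta(L_K(Q(t)))\big).$$

On the support of $\psi$ the truncation has no effect for small $A$. By dominated convergence,
$$I(\psi x;s,z)=\int\psi\,x(\det\nolimits^z)\longrightarrow\phi(x)(z).$$
On the support of $1-\psi$, some $L_K$ with $K\neq0$ is at most $1$. There (2) gives $\Psi\lesssim e^{s_1}(1+|t|)^\ell$, so Lemma 3 yields
$$I((1-\psi)x;s,z)=O\big(e^{(\operatorname{Re}z-C)s_1}\big)\longrightarrow0,$$
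with $C$ independent of $z$. By (U), $c=\phi(x)$ for large $\operatorname{Re}z$. Thus $c$ is the continuation of $\phi(x)$ to the connected set $\mathbb C\setminus\Lambda$.

**Step 3: the part of (12) with $a=0$ is holomorphic at $z=0$.** Denote this part by
$$\Phi(x;s,z)=\phi(x)(z)+\sum_{k=1}^\ell e^{zp_k}P_{0,k}(s,z).$$
Multiply (12) by $z^m$ and integrate over a small circle about $0$. The result is an expansion with exponents $a\in\Lambda^\ell$, because each residue is a polynomial in $s$.

Since $I$ is entire in $z$, the integral vanishes for $m\ge0$. By (U), $\operatorname{Res}_{z=0}z^m\Phi=0$ for all $m\ge0$. Hence $\Phi$ is holomorphic near $z=0$, jointly with $s\in\mathbb C^\ell$, and $\phi(x)$ is meromorphic at $0$.

Taking $m=-1$ shows that $I(x;s,0)$ has an expansion with rational exponents, and that
$$I_0(x;s)=\Phi(x;s,0).\tag{13}$$
This completes the induction.

**Step 4: the Birkhoff decomposition.** Take the part of (10) with $a=0$. The two factors depend on the disjoint sets of variables $s'$ and $s''$. So only their own parts with $a=0$ contribute, and Step 1 forces $d=0$. We obtain the exact identity
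$$-\partial_{p_j}\Phi(x;s,z)=e^{zp_j}\sum_{\dim K=j}\ \sum_{\Delta_{K,0}x}B_0(x';s')\,\Phi(x'';s'',z).\tag{14}$$
Both sides are exponential polynomials in $s$, so (14) holds for all $s$.

Define an infinitesimal character $\beta$ and characters $\Phi_\tau$ on generators by
$$\beta(x)=\ell B_0(x_0;0),\qquad\Phi_\tau(x)=\Phi(x;\tau\mathbf1,z).$$
On the line $s=\tau\mathbf1$ we have $p_j=j\tau$ and $B_0(x';s')=B_0(x';0)$. Multiplying (14) by $j$ and summing over $j$ gives
$$\frac{d}{d\tau}\Phi_\tau=-(e^{\tau zY}\beta)*\Phi_\tau .\tag{15}$$
For $\operatorname{Re}z>0$, the formula defining $\Phi$ shows that $\Phi_\tau\to\phi$ as $\tau\to-\infty$.

Let $\phi_-$ be the character solving (1) for this $\beta$. It is the time-ordered exponential
$$\phi_-=\sum_{m\ge0}\frac{(-1)^m}{z^m}\sum_{k_1,\dots,k_m\ge1}\frac{\beta_{k_1}*\dots*\beta_{k_m}}{k_m(k_m+k_{m-1})\cdots(k_m+\dots+k_1)},$$
where $\beta_k$ is the degree $k$ part of $\beta$. In positive degree its values lie in $z^{-1}\mathbb C[z^{-1}]$.

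The family $(e^{\tau zY}\phi_-)*\phi$ satisfies (15) and has the same limit as $\Phi_\tau$. Induction on the degree gives
$$\Phi_\tau=(e^{\tau zY}\phi_-)*\phi .\tag{16}$$
At $\tau=0$, Step 3 shows that $\phi_-*\phi$ is holomorphic. So this is the Birkhoff decomposition, and (13) gives $\phi_+(x)(0)=I_0(x;0)$.

Finally, write a holomorphic unit as $u(z)=u(0)e^{-z\tau(z)}$ with $\tau$ holomorphic. By (16),
$$(u(0)^Y\phi_-)*(u(z)^Y\phi)=u(z)^Y\Phi_{\tau(z)},$$
and the right side is holomorphic. The negative part of $u(z)^Y\phi$ is therefore $u(0)^Y\phi_-$. This is equisingularity. ∎

## 6. Graphs and slices

Let $X$ be a Euclidean space containing the external momenta. Route them through $\Gamma$, so that the edge $e$ carries $q_e\in X$. Take $H=H_1(\Gamma,\mathbb R)$ with its integral lattice, and
$$\tilde Q_e(k,u)=(k_e+\langle q_e,u\rangle)^2 .$$
Then $\Psi=\Psi_\Gamma$ and $W=P_\Gamma/\Psi_\Gamma$. The nonzero members of $\mathcal K$ are the spaces $K=H_1(\gamma)$ for cores $\gamma$. We have $\det_KQ(t)=\Psi_\gamma$, and the quotient pencil is that of $\Gamma/\gamma$.

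Set $p_j=w_j\log\epsilon$. Then $s=T\sigma$, where $T=-\log\epsilon$ and $\sigma_j=w_{j-1}-w_j$, and $\sigma\in\mathfrak c$. The hyperplanes $a\cdot\sigma=0$, for the nonzero exponents $a$ of an expansion in Theorem C, form a locally finite family. Off these hyperplanes, the finite part is the value at $0$ of the polynomial of exponent zero. For $w_j=1-e^{-j}$ the $\sigma_j$ are linearly independent over $\mathbb Q$, so this choice is generic.

### Proof of Theorem A

Put $x_\Gamma(f)=\Psi_\Gamma^{-D/2}e^{-V_\Gamma}f(Q(t))\,dt$, so that $\phi(x_\Gamma)=U_\Gamma$. We first check that our Birkhoff decomposition is ordinary minimal subtraction.

The MS counterterms are polynomials in the masses and in scalar products of momenta, with coefficients in $z^{-1}\mathbb C[z^{-1}]$. They are determined recursively by requiring
$$U_\Gamma+\sum_{\gamma\ne\Gamma}Z_\gamma\star U_{\Gamma/\gamma}+Z_\Gamma\tag{17}$$
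to be holomorphic, and $R_\Gamma$ is the value of (17) at $0$ [C]. The sum is over cores, and $\star$ inserts a polynomial as a numerator. For a disconnected graph, the product of the counterterms of the components solves this recursion, since (17) then factors.

By (1), by (6) with $K_2=H$, and by induction, $\phi_-(x)$ depends only on $x_0$, and does so linearly. The degree zero part of $x_\gamma$ has coefficient
$$\Psi_\gamma^{-D/2}\,\frac{(-V_\gamma)^{\nu_\gamma}}{\nu_\gamma!},\qquad\nu_\gamma=D\ell_\gamma/2-|\gamma|,$$
interpreted as zero unless $\nu_\gamma$ is a nonnegative integer. So $\phi_-(x_\gamma)$ is a polynomial of the required kind.

Now take $K=H_1(\gamma)$ and $f''=\det^z$ in (5). Then $G(t,\lambda)$ is the Gaussian integral in dimension $D-2z$, over the loop momenta of $\Gamma/\gamma$, of
$$\exp\Big(-\sum_{e\notin\gamma}t_e\big((k_e+q_e)^2+m_e^2\big)-\lambda V_\gamma\Big).$$
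Here $V_\gamma$ is evaluated at the momenta entering $\gamma$.

Numerators in dimensional regularization are defined by differentiating this Gaussian formula. So the coefficient of $\lambda^{\nu_\gamma}$ inserts $(-V_\gamma)^{\nu_\gamma}/\nu_\gamma!$. The term of $(\phi_-*\phi)(x_\Gamma)$ indexed by $K$ is therefore $\phi_-(x_\gamma)\star U_{\Gamma/\gamma}$. Comparison with (17) gives, by induction,
$$Z_\Gamma=\phi_-(x_\Gamma),\qquad R_\Gamma=\phi_+(x_\Gamma)(0).$$

Part 1 now follows from Theorem C. By (1), $\operatorname{Res}\phi_-(x)=-\beta(x)/\ell$. Rescaling the facet $\Psi_\Gamma=\epsilon^{w_\ell}$ to $\Psi_\Gamma=1$ turns it into $F_\epsilon$ and does not change $B$ in degree zero. This proves part 2.

For part 3, order $t_1\le\dots\le t_n$ and let $\ell_i$ be the loop number of the first $i$ edges. The monomial $\prod t_i^{\ell_i-\ell_{i-1}}$ occurs in $\Psi_\Gamma$. The hypothesis therefore gives
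$$\Psi_\Gamma^{-D/2}\prod_it_i\le\prod_{i<n}(t_i/t_{i+1})^{\,i-D\ell_i/2}\le1 .$$
If $Q(t)\in\mathcal T_s$, then $Q(t)\asymp Q(t+e^{s_1}\mathbf1)$ by Lemma 2(a). Hence
$$\Psi_\Gamma(t)^{-D/2}\lesssim\prod_e(t_e+e^{s_1})^{-1}.$$

Average (8) over $0\le\tau\le1$. This bounds $B((x_\Gamma)_0;s)$ by a constant times the integral of the last expression over $|t|\lesssim1$, which is $O(|s|^n)$.

By (U), every exponent satisfies $a\cdot\sigma\le0$ throughout the open cone $\mathfrak c$. So $a\cdot\sigma<0$ there whenever $a\ne0$. Take $w_j=j(2\ell-j)$, which gives $v_j=j(\ell-j)$. Then
$$\operatorname{vol}(F_\epsilon)=b(\log\epsilon)+o(1),$$
where $b$ is a polynomial of degree less than $\ell$ with $b(0)=-\operatorname{Res}Z_\Gamma$. The $\ell$th finite difference of $b$ vanishes, which is part 3. ∎

### Proof of Theorem B

Triangulate $\Pi\cap\mathbb R^n_{\ge0}$ into simplicial cones of dimension $\dim\Pi$. A cone with generators $u_i$ defines the pencil $(Q(u_i))_i$ on $H$, with $X=0$. The kernels of these forms are cycle spaces of subgraphs, so they are rational. Their sum is positive definite, because the interior of the cone lies in the open orthant.

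The restriction of $\kappa\Psi_\Gamma^{-D/2}f(Q(t))\,dt_\Pi$ to each cone is an integrand. Let $x\in\mathcal H$ be the sum of these integrands. Then $\phi(x)$ is the stated Mellin transform.

By Lemma 2(c), on each cone the truncation by its own family $\mathcal K$ agrees with the truncation by all cores of $\Gamma$. Apply Theorem C, rescale to $\Psi_\Gamma=1$, and add the contributions of the cones. In particular, $\beta(x)$ does not depend on the triangulation. ∎

## 7. Examples

**Two residues.** Consider the two-loop graph with
$$\Psi=t_1t_2+(t_1+t_2)(t_3+\dots+t_n),\qquad D=n.$$
Put $t_1=a\theta$, $t_2=a(1-\theta)$ and $c=\theta(1-\theta)$. On $\Psi=1$ we have $t_3+\dots+t_n=a^{-1}-ca$.

Normalize $v_1=1$. The core $\{1,2\}$ imposes $a\ge\epsilon$. The other two proper cores remove only points with $a\ge1/\epsilon$, of total volume $o(1)$. Therefore
$$\operatorname{vol}(F_\epsilon)=\frac1{(n-3)!}\int_0^1\int_\epsilon^{c^{-1/2}}(a^{-1}-ca)^{n-3}\,da\,d\theta+o(1).$$

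For $n=4$, the dunce's cap of $\phi^4_4$ theory, this equals $-\log\epsilon+\frac12+o(1)$. That agrees with the familiar counterterm $Z=\frac1{2z^2}-\frac1{2z}$.

For $n=6$, the graph is a vertex graph of $\phi^3_6$ theory with a quadratically divergent insertion. We obtain
$$\operatorname{vol}(F_\epsilon)=\frac1{12\epsilon^2}+\frac{\log\epsilon}{12}-\frac7{144}+o(1),\qquad\text{so}\qquad\operatorname{Res}Z=\frac7{144}.$$

As a check, compute in momentum space, absorbing Euler's constant in the scale. The massless bubble is $-\frac1{6z}(1+\frac83z+\cdots)(k^2)^{1-z}$. Integrate the outer loop over $k^2\ge1$ and subtract the subdivergence. The result is
$$\frac{1+\frac32z}{12z^2}\Big(\frac12-\frac43z\Big)+O(1)=\frac1{24z^2}-\frac7{144z}+O(1).$$
Its polar part is $-Z$, in agreement with the formula.

**Why the coproduct must change.** In [M, §5.3], a slice is passed to both $\gamma$ and $\Gamma/\gamma$ by intersecting it with their coordinate subspaces. Take the dunce's cap with $D=2$ and $\Pi=\{(u,u,u+v,v)\}$. Then $\Psi|_\Pi=u(3u+4v)$ has an isolated singularity. For a cutoff $\kappa$ equal to $1$ near it,
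$$\int_{u,v\ge0}\kappa\,\Psi^{z-1}\,du\,dv=\frac1{8z^2}+O(z^{-1}).$$

For each proper core, one of the two intersections is zero. Zero-dimensional slices are not generators in [M], so this sliced graph would be primitive. But the polar part of $e^{\tau z}$ times a function with a double pole depends on $\tau$. The intersection rule therefore does not give equisingularity for all sliced integrals.

In §2 the subgraph instead receives the projection of the cone, through the restriction $Q\mapsto Q|_K$.
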